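\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{multicol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\gj}{\mathfrak{j}}
\newcommand{\gn}{\mathfrak{n}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
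\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\rH}{H}

\title[Skolem's conjecture in Chabauty's range]{Skolem's conjecture and the adelic Mordell--Lang problem for tori in Chabauty's range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skolem conjectured in 1937 that a system of purely exponential equations which is soluble modulo every ideal is soluble in integers. We prove this for any system in fewer than $d$ unknowns over a number field of degree $d\geqslant 3$, provided that the conjugates of its bases satisfy no multiplicative relations other than those coming from the norm. More generally, given a subvariety $X$ and a finitely generated subgroup $\Gamma$ of a torus, we confine the adelic points of $X$ in the closure of $\Gamma$ to finitely many cosets on which Chabauty's strict inequality fails. It follows that the Brauer--Manin obstruction cuts out exactly the integral points on a large class of norm form equations. The proofs rely on the $p$-adic Schanuel conjecture, a proof of which has recently been announced.
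\end{abstract}

\maketitle

\addtocontents{toc}{\protect\setcounter{tocdepth}{0}}

\section*{Introduction}

Congruences are the oldest means of showing that an exponential Diophantine equation has no solution, and Skolem \cite{skolem} conjectured that they always suffice. The Mordell--Lang Theorem for tori, due to Laurent \cite{laurent}, has since described the shape of the set of integer solutions, but it says nothing about congruences. Skolem's question has returned in the study of the Brauer--Manin obstruction, as the toric case of Stoll's adelic Mordell--Lang problem \cite[Question~3.12]{stoll} and as a conjecture of Harari and Voloch \cite{HV} on affine rational curves. It also underlies the algorithm of \cite{BLNOPW} for finding the zeros of simple linear recurrences.

Let $k$ be a number field and consider a system
\begin{align}\label{eq:system}
\sum_{h=1}^{n} c_{ih}\,\beta_{h1}^{t_1}\cdots\beta_{hr}^{t_r}=0 \qquad (1\leqslant i\leqslant e)
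\end{align}
in unknowns $t_1,\dots,t_r\in\Z$, with coefficients $c_{ih}\in k$ and bases $\beta_{hj}\in k^\times$. Skolem's conjecture predicts that \eqref{eq:system} has a solution as soon as it has one modulo every ideal prime to the bases and to the denominators of the coefficients.

To put this geometrically, let $T$ be a torus over $k$, let $X\subset T$ be a closed subvariety (possibly reducible), and let $\Gamma\subset T(k)$ be a finitely generated subgroup with profinite completion $\hG$. Fix a set $\Omega$ of finite places of $k$, of Dirichlet density one, such that $\Gamma$ is relatively compact in $T(k_v)$ for all $v\in\Omega$. The inclusion $\Gamma\subset T(k_v)$ then extends to a continuous homomorphism $g\mapsto g_v$ on $\hG$, and we let
\[X(\hG)=\{g\in\hG \mid g_v\in X(k_v)\text{ for all } v\in\Omega\}\]
be the set of profinite solutions. Writing a bar for the closure in $\hG$, the adelic Mordell--Lang problem asks whether
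\begin{align}\label{eq:AML}
X(\hG)\overset{?}{=}\overline{X\cap\Gamma}.
\end{align}
For linear subvarieties of $\Gm^n$ this implies Skolem's conjecture (see Lemma~\ref{l:compact}).

Few cases are known over number fields. Binomial equations were treated by Skolem and by Schinzel \cite{schinzel1,schinzel2}, and finite subschemes by Stoll \cite{stoll} and Harari--Voloch \cite{HV}. Bartolome, Bilu and Luca \cite{BBL} proved the conjecture in one unknown when the bases generate a group of rank one. There are also results for almost all constant terms \cite{BH} and for special families of three-term equations \cite{HT}. We know of no earlier result allowing an arbitrary equation in two or more unknowns.

Call a subgroup $A\subset k^\times$ \emph{generic} if a relation $\prod_\sigma\sigma(a_\sigma)=1$, where $\sigma$ runs over the embeddings $k\hookrightarrow\Qb$ and $a_\sigma\in A$, can hold only when all the $a_\sigma$ agree up to roots of unity. This is the case if $A$ has generators whose conjugates are multiplicatively independent. It is also the case for the whole unit group $\cO_k^\times$ if $k$ is \emph{doubly transitive}, meaning that $\Gal(\Qb/\Q)$ acts doubly transitively on the embeddings of $k$ (see Lemma~\ref{l:generic}).

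The theorems below all depend on the $p$-adic Schanuel conjecture, a proof of which was announced by OpenAI \cite{OAI} in December 2026. We recall its statement as Theorem~\ref{t:schanuel} and use nothing else from that preprint. To our knowledge the preprint has not yet been refereed, and a cautious reader may regard our results as conditional on that statement.

\begin{theoremletter}\label{thm-A}
Assume that $d=[k:\Q]\geqslant 3$ and let $A\subset k^\times$ be a finitely generated generic subgroup. Then \eqref{eq:AML} holds for every closed subvariety $X\subset\Gm^n$ over $k$ and every subgroup $\Gamma\subset A^n$ of rank less than $d$. In particular, Skolem's conjecture holds for every system \eqref{eq:system} with bases in $A$ and $r<d$.
\end{theoremletter}

The number of terms and the coefficients are unrestricted, and the system may consist of a single equation. For instance, Theorem~\ref{thm-A} covers the unit equation over any doubly transitive field of degree at least $3$ having at most one real place. This proves the Harari--Voloch conjecture for the thrice-punctured line over the ring of integers of such a field (see Corollary~\ref{c:unit}).

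The degree enters because a profinite solution of one equation over $k$ also solves its $d$ conjugates, which turns \eqref{eq:system} into an overdetermined system. The use of conjugate equations goes back to Skolem's $p$-adic method and to Chabauty \cite{chabauty}; see \cite{siksek} for its counterpart on curves. Our main result controls overdetermined systems in general. We say that an irreducible subvariety of $T_{\Qb}$ \emph{spans} a coset of a subtorus if that coset is the smallest one containing it.

\begin{theoremletter}\label{thm-B}
For any $T$, $X$, $\Gamma$ and $\Omega$ as above, there are finitely many elements $\gamma_i\in\Gamma$ and subtori $H_i\subset T$ defined over $k$ such that
\[X(\hG)\subset\bigcup_i\gamma_i\cdot\overline{\Gamma\cap H_i},\]
and such that for every $i$
\begin{itemize}
\item the group $\Gamma\cap H_i$ is Zariski dense in $H_i$,
\item the coset $\gamma_iH_i$ is spanned by an irreducible subvariety $Y_i\subset X_{\Qb}$ satisfying
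\[\dim Y_i+\rk(\Gamma\cap H_i)\geqslant\dim H_i.\]
\end{itemize}
\end{theoremletter}

Thus \eqref{eq:AML} holds whenever Chabauty's strict inequality $\dim Y+\rk(\Gamma\cap H)<\dim H$ is satisfied by each $Y\subset X_{\Qb}$ which spans such a coset $\gamma H$ without being equal to it. If $T$ is simple over $k$, it suffices that $\dim X+\rk\Gamma<\dim T$. We do not settle \eqref{eq:AML} outside this range. In particular, Skolem's conjecture remains open for a general linear recurrence with values in $\Z$.

The proof of Theorem~\ref{thm-B} has three steps. First, at a given prime $p$, Schanuel's inequality forces a $p$-adic solution either to be algebraic or to lie on an atypical intersection of $X$ with a coset. For two coprime linear recurrences this use of the conjecture is due to Bacik, Ouaknine, Purser and Worrell \cite{BOPW}. The coset so obtained depends on $p$ and on the solution, and this is not enough for a local-global statement.

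The second and central step, Theorem~\ref{t:uniform}, produces one finite list of proper cosets which works for \emph{all primes at once}. The finiteness theorem for atypical intersections leaves finitely many possible subtori, but does not control their translates. We enlarge each subtorus by means of the linear span of the logarithms of $\Gamma$, in a way which turns out not to depend on $p$. Modulo the larger subtorus the solution falls into a fixed group of finite rank and onto a fixed proper subvariety, so that Laurent's theorem applies. The combination of these two finiteness theorems with a Schanuel inequality is borrowed from Zilber's work on exponential sums \cite{zilber1,zilber2}. Bleybel \cite{bleybel} has proved another statement which is uniform in $p$, for points in the disc of convergence of the exponential; a fixed infinite group $\Gamma$ lies outside the corresponding neighbourhood of $1$ when $p$ is large.

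In the third step, Kummer theory shows that a profinite solution lying on one of these cosets at each place lies on the same one at all places. One then concludes by induction on $\dim T$.

Theorem~\ref{thm-B} also applies to the equations for which Skolem devised his method. Their finiteness properties are known by Schmidt's theorem \cite{schmidt}, and we obtain a local-global principle.

\begin{theoremletter}\label{thm-C}
Let $K$ be a number field with $r_2$ complex places which is of prime degree or doubly transitive. Let $\alpha_1,\dots,\alpha_m\in\cO_K$ be linearly independent over $\Q$, where $1\leqslant m\leqslant r_2$. For a non-zero integer $c$, let $X$ be the affine hypersurface
\[\N_{K/\Q}(\alpha_1z_1+\dots+\alpha_mz_m)=c.\]
If an adelic point $(x_v)$ of $X$ is orthogonal to $\Br X$, then there is $x\in X(\Q)$ with $x_p=x$ for every prime $p$. In particular, the Brauer--Manin obstruction is the only obstruction to the integral Hasse principle for this equation.
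\end{theoremletter}

Liu and Xu \cite{LX} reached the same conclusion for subvarieties of split tori over $\Q$, where the unit group is finite, and of tori over global function fields.

We end with two small examples. Let $k=\Q(\sqrt[3]{2})$ and $\varepsilon=\sqrt[3]{2}-1$. By Theorem~\ref{thm-A}, for any $F\in\cO_k[x,y]$ the equation $F(\varepsilon^s,\varepsilon^t)=0$ is soluble in integers $s,t$ if and only if it is soluble modulo every non-zero ideal. Next take $K=\Q(\theta)$ with $\theta^7=2$, and $(\alpha_1,\alpha_2,\alpha_3)=(1,\theta,\theta^2)$. By Theorem~\ref{thm-C}, for every $c\neq0$ the Brauer--Manin obstruction determines the integer solutions of
\[x^7+2y^7+4z^7-14xy^5z+28x^2y^3z^2-14x^3yz^3=c.\]

{\footnotesize\tableofcontents}

\addtocontents{toc}{\protect\setcounter{tocdepth}{2}}

\section{Logarithms and subtori}\label{s:prelim}

In this section and the next one, varieties are defined over $\Qb$ and $T=\Gm^n$. A \emph{coset} is a translate of a subtorus by a point of $T(\Qb)$, and it is \emph{proper} if it differs from $T$. Subtori $H,J$ of $T$ correspond bijectively to their rational Lie algebras $\gh,\gj\subset\Q^n$, for which we keep the same notation after extending scalars. We denote by $H^\perp$ the lattice of characters of $T$ which are trivial on $H$. If $Y$ spans a coset of $H$, then $H^\perp$ consists exactly of the characters which are constant on $Y$.

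For a subgroup $A\subset\Qb^\times$, we let $\sqrt{A}$ be the group of algebraic numbers having a positive power in $A$.

\subsection{The \texorpdfstring{$p$}{p}-adic Schanuel inequality}

\begin{thm}[$p$-adic Schanuel conjecture, announced in \cite{OAI}]\label{t:schanuel}
Let $z_1,\dots,z_N\in\C_p$ be linearly independent over $\Q$, with $|z_i|_p<p^{-1/(p-1)}$. Then
\[\trdeg_\Q\Q(z_1,\dots,z_N,\exp z_1,\dots,\exp z_N)\geqslant N.\]
\end{thm}

Let $\Zb_p$ be the valuation ring of $\Qb_p$. The kernel of the logarithm $\log:\Zb_p^\times\to\Qb_p$ is the group of roots of unity.

\begin{cor}\label{c:schanuel}
If $u_1,\dots,u_N\in\Zb_p^\times$ are multiplicatively independent, then
\[\trdeg_\Q\Q(u_1,\dots,u_N,\log u_1,\dots,\log u_N)\geqslant N.\]
In particular, if the $u_i$ are algebraic, then their logarithms are algebraically independent.
\end{cor}

\begin{proof}
Choose $M\geqslant1$ with $|u_i^M-1|_p<p^{-1/(p-1)}$ for all $i$. The numbers $z_i=M\log u_i$ satisfy the hypotheses of Theorem~\ref{t:schanuel}, and $\exp z_i=u_i^M$.
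\end{proof}

\subsection{Two finiteness theorems}

\begin{thm}[Laurent \cite{laurent}]\label{t:laurent}
Let $Z\subset\Gm^n$ be a closed subvariety and let $A\subset\Qb^\times$ be a finitely generated subgroup. Then $Z\cap(\sqrt{A})^n$ is covered by finitely many cosets contained in $Z$.
\end{thm}

The second theorem is a consequence of Ax's theorem \cite{ax} found by Zilber \cite{zilber1} and Poizat \cite{poizat}; see also \cite{BMZ}. We use its version for families \cite[Thm.~4.6]{kirby}.

\begin{thm}[Finiteness of atypical subtori]\label{t:CIT}
Let $(V_a)$ be an algebraic family of closed subvarieties of a torus $J$. There is a finite set of proper subtori of $J$ with the following property. If $H\subset J$ is a subtorus and $Y\subset V_a\cap H$ is an irreducible subvariety with
\[\dim Y>\dim V_a+\dim H-\dim J,\]
then $Y$ lies in a coset of a member of this set.
\end{thm}

The theorem is often stated with $V_a$ irreducible and $Y$ a component of the intersection. The form above follows, since the irreducible components of the $V_a$ again lie in finitely many families.

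\begin{lemma}\label{l:Phi}
Let $X\subset T$ be a closed subvariety. There is a finite set $\Phi$ of subtori of $T$ with the following property. If an irreducible subvariety $Y\subset X$ spans $yH$, where $y\in Y(\Qb)$, then some $J\in\Phi$ contains $H$ and satisfies
\begin{align}\label{eq:defect}
\dim J-\dim(X\cap yJ)\leqslant\dim H-\dim Y.
\end{align}
\end{lemma}

\begin{proof}
For a subtorus $J$, let $\Phi(J)$ be the finite set attached by Theorem~\ref{t:CIT} to the family $V_a=a^{-1}X\cap J$, where $a\in T(\Qb)$. Let $\Phi$ be the smallest set of subtori which contains $T$ and which contains $\Phi(J)$ whenever it contains $J$. It is finite, because the dimension drops at each step.

Given $Y$, choose $J\in\Phi$ of minimal dimension among those containing $H$. We have $y^{-1}Y\subset V_y\cap H$. If \eqref{eq:defect} failed, then $y^{-1}Y$ would lie in a coset of some $J'\in\Phi(J)$. As $y^{-1}Y$ spans $H$, this would give $H\subset J'\subsetneq J$, contrary to the choice of $J$.
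\end{proof}

\section{\texorpdfstring{$p$}{p}-adic solutions}\label{s:padic}

Fix a closed subvariety $X\subset T$, a finitely generated subgroup $A\subset\Qb^\times$ and a subgroup $\Gamma\subset A^n$. An embedding $\iota:\Qb\hookrightarrow\Qb_p$, for any prime $p$, is called \emph{admissible} if $\iota(A)\subset\Zb_p^\times$. Given such an embedding, we view $\Qb$ as a subfield of $\Qb_p$ and let $U_\iota\subset\Qb_p^{\,n}$ be the linear span of $\log\Gamma$, logarithms being taken coordinatewise. Note that $\dim U_\iota\leqslant\rk\Gamma$.

\begin{defn}\label{d:solution}
An $\iota$-solution is a point $x\in X(\Qb_p)$ with coordinates in $\Zb_p^\times$ such that $\log x\in U_\iota$.
\end{defn}

By continuity, every point of $X(\Qb_p)$ in the $p$-adic closure of $\Gamma$ is an $\iota$-solution.

\subsection{The locus of a solution}

The \emph{locus} of $x\in T(\Qb_p)$ is the smallest closed subvariety of $T$ defined over $\Qb$ which contains $x$. It is irreducible, of dimension $\trdeg_{\Qb}\Qb(x)$.

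\begin{prop}\label{p:locus}
Let $x$ be an $\iota$-solution whose locus $Y$ spans a coset of $H$. Then
\[\dim H-\dim Y\leqslant\dim(U_\iota\cap\gh).\]
\end{prop}

\begin{proof}
A character $\chi$ belongs to $H^\perp$ if and only if $\chi(x)\in\Qb$. Put $h=\dim H$ and choose a basis $\chi_1,\dots,\chi_n$ of the characters of $T$ whose last $n-h$ members form a basis of $H^\perp$. The units $\chi_1(x),\dots,\chi_h(x)$ are then multiplicatively independent modulo $\Qb^\times$.

Let $B\subset\Qb^\times\cap\Zb_p^\times$ be the group generated by $A$ and by $\chi_{h+1}(x),\dots,\chi_n(x)$, and let $b$ be its rank. The field $E=\Qb(\log B)$ has transcendence degree at most $b$. Apply Corollary~\ref{c:schanuel} to $b$ independent elements of $B$ together with $\chi_1(x),\dots,\chi_h(x)$. It shows that $E(x,\log x)$ has transcendence degree at least $b+h$ over $\Q$, whence
\begin{align}\label{eq:lower}
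\trdeg_E E(x,\log x)\geqslant h.
\end{align}

On the other hand, $\trdeg_E E(x)\leqslant\dim Y$. Moreover, writing $d\chi$ for the linear form attached to $\chi$, the point $\log x$ lies on the affine space
\[\{u\in U_\iota\mid d\chi_i(u)=\log\chi_i(x)\text{ for } h<i\leqslant n\}.\]
This space is defined over $E$ and is parallel to $U_\iota\cap\gh$. Hence $\trdeg_E E(\log x)\leqslant\dim(U_\iota\cap\gh)$, and the claim follows from \eqref{eq:lower}.
\end{proof}

\subsection{The saturation of a subtorus}

\begin{defn}\label{d:sat}
The saturation of a subtorus $J\subset T$ is the subtorus $J^\sharp\supset J$ whose rational Lie algebra is $(\gj+U_\iota)\cap\Q^n$.
\end{defn}

\begin{prop}\label{p:sat}\
\begin{enumerate}
\item The subtorus $J^\sharp$ depends neither on $p$ nor on the admissible embedding $\iota$.
\item Let $x$ be an $\iota$-solution such that $\chi(x)\in\Qb$ for all $\chi\in J^\perp$. Then $\chi(x)\in\sqrt{A}$ for all $\chi\in(J^\sharp)^\perp$.
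\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $a_1,\dots,a_s$ be a basis of $A$ modulo torsion and put $\lambda_j=\log a_j$. For $\gamma\in\Gamma$ we have $\log\gamma=\sum_j\lambda_je_j(\gamma)$, where the exponent vectors $e_j(\gamma)\in\Z^n$ do not depend on $\iota$. Let $\Lambda_1,\dots,\Lambda_s$ be indeterminates and let $\mathbf{U}\subset\Q(\Lambda_1,\dots,\Lambda_s)^n$ be the span of the vectors $\sum_j\Lambda_je_j(\gamma)$.

By Corollary~\ref{c:schanuel}, the assignment $\Lambda_j\mapsto\lambda_j$ defines an embedding of fields, and $U_\iota$ is obtained from $\mathbf{U}$ by extending scalars along it. Therefore
\[(\gj+U_\iota)\cap\Q^n=(\gj+\mathbf{U})\cap\Q^n,\]
and the right hand side does not involve $\iota$.

(ii) Extend $a_1,\dots,a_s$ to a maximal multiplicatively independent family $a_1,\dots,a_{s'}$ in the group generated by $A$ and by the $\chi(x)$ for $\chi\in J^\perp$. Put $\lambda_j=\log a_j$ for all $j\leqslant s'$. The image of $\log x$ modulo $\gj$ can be written as
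\[\sum_{j=1}^{s'}\lambda_jv_j,\qquad v_j\in\Q^n/\gj.\]
It lies in the subspace $U'=(U_\iota+\gj)/\gj$, which is defined over $F=\Q(\lambda_1,\dots,\lambda_s)$. For any linear form $\ell$ defined over $F$ and vanishing on $U'$ we thus have
\[\ell\Big(\sum_{j\leqslant s}\lambda_jv_j\Big)+\sum_{j>s}\lambda_j\,\ell(v_j)=0.\]
By Corollary~\ref{c:schanuel} the numbers $1,\lambda_{s+1},\dots,\lambda_{s'}$ are linearly independent over $F$, so $\ell(v_j)=0$ for $j>s$. These $v_j$ are therefore rational vectors of $U'$, that is, they come from the Lie algebra of $J^\sharp$.

It follows that for $\chi\in(J^\sharp)^\perp$ the number $\log\chi(x)$ is a rational combination of $\lambda_1,\dots,\lambda_s$. As the kernel of $\log$ is torsion, $\chi(x)\in\sqrt{A}$.
\end{proof}

\subsection{A list of cosets independent of \texorpdfstring{$p$}{p}}

\begin{thm}\label{t:uniform}
Assume that $\dim X+\rk\Gamma<n$. Then there is a finite union of proper cosets of $T$ which contains all $\iota$-solutions, for all primes $p$ and all admissible embeddings $\iota:\Qb\hookrightarrow\Qb_p$.
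\end{thm}

\begin{proof}
We first construct the cosets. Let $\Phi$ be as in Lemma~\ref{l:Phi}. For $J\in\Phi$ let $\pi_J:T\to T/J^\sharp$ be the projection, and identify its target with a power of $\Gm$. Consider the set
\[D_J=\big\{z\in\pi_J(X(\Qb))\ \big|\ \dim\big(X\cap\pi_J^{-1}(z)\big)>\dim X-\dim(T/J^\sharp)\big\}.\]
Over a dense open subset of $T/J^\sharp$, the fibres of $X$ are empty or have dimension at most $\dim X-\dim(T/J^\sharp)$. Hence $D_J$ is not Zariski dense; it is empty if $J^\sharp=T$. By Theorem~\ref{t:laurent} applied to its closure, the points of $D_J$ with coordinates in $\sqrt{A}$ lie in finitely many proper cosets of $T/J^\sharp$.

Let $Z$ be the union of the inverse images of these cosets, as $J$ runs over $\Phi$. It is a finite union of proper cosets of $T$, and by Proposition~\ref{p:sat}(i) it does not depend on any choice of embedding.

Now let $x$ be an $\iota$-solution. Let $Y\subset X$ be its locus and let $yH$ be the coset spanned by $Y$, with $y\in Y(\Qb)$. Take $J\in\Phi$ as in Lemma~\ref{l:Phi}. By \eqref{eq:defect} and Proposition~\ref{p:locus},
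\[\dim J-\dim(X\cap yJ)\leqslant\dim(U_\iota\cap\gh)\leqslant\dim(U_\iota\cap\gj).\]
Since $\gj+U_\iota$ contains the Lie algebra of $J^\sharp$, we deduce that
\begin{align*}
\dim(X\cap yJ^\sharp)&\geqslant\dim(X\cap yJ)\geqslant\dim(\gj+U_\iota)-\dim U_\iota\\
&\geqslant\dim J^\sharp-\rk\Gamma>\dim X-\dim(T/J^\sharp),
\end{align*}
the last inequality being the hypothesis. Thus $\pi_J(y)\in D_J$.

As $x$ lies on $yH\subset yJ$, every character in $J^\perp$ takes the same algebraic value at $x$ and at $y$. So $\pi_J(x)=\pi_J(y)$, and this point has coordinates in $\sqrt{A}$ by Proposition~\ref{p:sat}(ii). Hence $x$ lies on $Z$.
\end{proof}

\begin{rem}
The strict inequality cannot be relaxed in Theorem~\ref{t:uniform}. Let $X\subset\Gm^2$ be the line $x_1+x_2=5$, let $A=\langle7,19\rangle$, let $\Gamma$ be generated by $(7,19)$, and take $p=3$. The restricted power series $(7^t+19^t-5)/3$ is congruent to $2t-1$ modulo $3$, so it has a zero $t_0\in\Z_3$.

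Suppose that $x=(7^{t_0},19^{t_0})$ is algebraic. The trivial subtorus equals its saturation, so by Proposition~\ref{p:sat}(ii) both $t_0\log7$ and $t_0\log19$ are rational linear forms in the algebraically independent numbers $\log7$ and $\log19$. This forces $t_0\in\Q$, say $t_0=a/b$ in lowest terms with $b\geqslant1$. Clearly $b\neq1$. Then the minimal polynomials of $x_1$ and $x_2$ are $z^b-7^a$ and $z^b-19^a$, so both numbers have trace zero, contradicting $x_1+x_2=5$. Hence the locus of $x$ is $X$, and $x$ lies on no proper coset.
\end{rem}

\section{Profinite solutions}\label{s:profinite}

Densities are Dirichlet densities. If a set of places of a number field has density one, then so does the set of places above it in any finite extension.

\subsection{Kummer theory}

The following argument is in the tradition of Chevalley \cite{chevalley} and Schinzel \cite{schinzel1}, and is modelled on Stoll's treatment of finite subschemes \cite[\S3]{stoll}. Let $L$ be a number field and let $B\subset L^\times$ be a finitely generated subgroup. If $w$ is a finite place at which $B$ consists of units, we write $a_w\in L_w^\times$ for the image of $a\in\widehat{B}$.

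\begin{lemma}\label{l:kummer}
Let $a_1,\dots,a_m$ be non-trivial elements of $\widehat{B}$. Then there is a set of places $w$ of positive density for which $a_{j,w}\neq1$ for all $j$.
\end{lemma}

\begin{proof}
The torsion subgroup of $\widehat{B}$ is that of $B$, and it injects into every $L_w^\times$. We may therefore assume that each $a_j$ has infinite order.

We claim that there is $c\geqslant1$ such that, for every $N$, an element $b\in B$ which is an $N$-th power in $L(\mu_N)$ satisfies $b^c\in B^N$. The group $\sqrt{B}\cap L^\times$ consists of $S$-units for some finite set $S$, so it contains $B$ with finite index $c_1$. The kernel of
\[L^\times/L^{\times N}\longrightarrow L(\mu_N)^\times/L(\mu_N)^{\times N}\]
is $\rH^1(\Gal(L(\mu_N)/L),\mu_N)$, which by Sah's lemma is killed by the number $c_2$ of roots of unity in $L$. Thus $c=c_1c_2$ will do.

Choose $N$ such that every $a_j$ has order greater than $cm$ in $\widehat{B}/\widehat{B}^N=B/B^N$, and let $b_j\in B$ represent its class. Put $M=L(\mu_N)$. By the claim and by Kummer theory, the field $M_j=M(b_j^{1/N})$, which is Galois over $L$, has degree greater than $m$ over $M$. By the Chebotarev Density Theorem, the places of $L$ which split completely in $M$ but in none of the $M_j$ have density at least
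\[\frac{1}{[M:L]}\Big(1-\sum_{j=1}^m\frac{1}{[M_j:M]}\Big)>0.\]
At such a place $w$, no $b_j$ is an $N$-th power in $L_w$. As $a_{j,w}\in b_jL_w^{\times N}$, we get $a_{j,w}\neq1$.
\end{proof}

\subsection{Finite unions of cosets}

We return to the data $(k,T,X,\Gamma,\Omega)$ of the Introduction.

\begin{prop}\label{p:cosets}
Let $L/k$ be a finite extension, let $\chi_1,\dots,\chi_m$ be characters of $T_L$ and let $c_1,\dots,c_m\in L^\times$. Let $g\in\hG$. Assume that for all but finitely many places $w$ of $L$ lying above a place $v\in\Omega$, there is an index $j$ such that $\chi_j(g_v)=c_j$ in $L_w$. Then for some $j$ the element $g$ lies in the closure of
\[\Gamma_j=\{\gamma\in\Gamma\mid\chi_j(\gamma)=c_j\}.\]
\end{prop}

\begin{proof}
Let $B\subset L^\times$ be generated by the $c_j$ and the groups $\chi_j(\Gamma)$, and let $\widehat{\chi}_j:\hG\to\widehat{B}$ be induced by $\chi_j$. At each place in a set of density one, at least one of the elements $\widehat{\chi}_j(g)c_j^{-1}$ has trivial image. By Lemma~\ref{l:kummer}, $\widehat{\chi}_j(g)=c_j$ for some $j$.

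Profinite completion is exact on finitely generated abelian groups, and $B/\chi_j(\Gamma)$ injects into its completion. Hence $c_j=\chi_j(\gamma)$ for some $\gamma\in\Gamma$. Then $\gamma^{-1}g$ lies in $\ker\widehat{\chi}_j$, which is the closure of $\Gamma\cap\ker\chi_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-B}}

We argue by induction on $\dim T$. If $X$ is empty, the empty list will do. If $\Gamma$ is Zariski dense in $T$ and some irreducible component $Y$ of $X_{\Qb}$ spans $T$ and satisfies $\dim Y+\rk\Gamma\geqslant\dim T$, the single pair $(1,T)$ will do. These two cases include that of $\dim T=0$.

In all other cases we claim that there are finitely many pairs $(\gamma,H)$, with $\gamma\in\Gamma$ and $H\subsetneq T$ a subtorus over $k$, such that
\begin{align}\label{eq:step}
X(\hG)\subset\bigcup_{(\gamma,H)}\gamma\cdot\overline{\Gamma\cap H}.
\end{align}
The theorem follows from this. Indeed, $\overline{\Gamma\cap H}$ is the profinite completion of $\Gamma\cap H$. If $g\in X(\hG)$ lies in $\gamma\cdot\overline{\Gamma\cap H}$, then $\gamma^{-1}g$ is a profinite solution for the subvariety $\gamma^{-1}X\cap H$ and the subgroup $\Gamma\cap H$ of the torus $H$. We apply the induction hypothesis to these data and translate the resulting list by $\gamma$.

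It remains to prove \eqref{eq:step}. If $\Gamma$ is not Zariski dense, the identity component $H$ of its Zariski closure is a proper subtorus over $k$, and $\Gamma\cap H$ has finite index in $\Gamma$. The claim is then clear.

Assume now that $\Gamma$ is Zariski dense. Each irreducible component $Y$ of $X_{\Qb}$ then either lies in a proper coset or satisfies $\dim Y+\rk\Gamma<\dim T$. Identify $T_{\Qb}$ with $\Gm^n$, let $A$ be the group generated by the coordinates of the elements of $\Gamma$, and apply Theorem~\ref{t:uniform} to the components of the second kind. We obtain non-trivial characters $\chi_1,\dots,\chi_m$ and numbers $c_1,\dots,c_m\in\Qb^\times$ such that, for every admissible $\iota$, every $\iota$-solution $x$ on $X$ satisfies $\chi_j(x)=c_j$ for some $j$.

Let $L/k$ be a finite extension which splits $T$ and contains the $c_j$. Let $g\in X(\hG)$, and let $w$ be a place of $L$ above $v\in\Omega$ at which $A$ consists of units. Any embedding $\iota$ inducing $w$ is admissible. The point $g_v$ lies on $X$ and in the $p$-adic closure of $\Gamma$, so it is an $\iota$-solution. Thus Proposition~\ref{p:cosets} applies and gives
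\[X(\hG)\subset\bigcup_j\overline{\Gamma_j}.\]

Each $\Gamma_j$ is either empty or a coset of $\Gamma\cap\ker\chi_j$. The latter group consists of $k$-points, so the identity component $H_j$ of its Zariski closure is a subtorus defined over $k$. It is proper because $\chi_j\neq1$. Since $\Gamma_j$ is covered by finitely many cosets of $\Gamma\cap H_j$, we obtain \eqref{eq:step}. \qed

\subsection{First consequences}

As $X(\hG)$ is closed, it always contains $\overline{X\cap\Gamma}$. Hence \eqref{eq:AML} holds as soon as all the cosets $\gamma_iH_i$ in Theorem~\ref{thm-B} are contained in $X$.

\begin{cor}\label{c:cases}
Assume that $\dim X+\rk\Gamma<\dim T$ and that one of the following holds:
\begin{enumerate}
\item $T$ has no subtorus over $k$ other than $1$ and $T$;
\item $\Gamma$ has rank one and is Zariski dense in $T$.
\end{enumerate}
Then $X(\hG)=X\cap\Gamma$, and this set is finite.
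\end{cor}

\begin{proof}
The inequality excludes $H_i=T$ in Theorem~\ref{thm-B}. In both cases it follows that $\Gamma\cap H_i$ is finite, so $H_i$ is trivial by Zariski density. Thus $Y_i=\{\gamma_i\}$ and $\gamma_i\in X$.
\end{proof}

Attach to the system \eqref{eq:system} the subvariety $X\subset\Gm^n$ given by the equations $\sum_hc_{ih}x_h=0$, and the image $\Gamma$ of the homomorphism
\[\Z^r\to(k^\times)^n,\qquad t\mapsto(\beta_{h1}^{t_1}\cdots\beta_{hr}^{t_r})_{1\leqslant h\leqslant n}.\]
Let $\Omega$ be a set of density one of places at which the bases are units and the coefficients are integral.

\begin{lemma}\label{l:compact}
Assume that \eqref{eq:AML} holds for these data. If \eqref{eq:system} is soluble modulo every ideal supported in $\Omega$, then it is soluble in integers.
\end{lemma}

\begin{proof}
For each such ideal $\gn$, the solutions modulo $\gn$ form a non-empty closed subset of $\widehat{\Z}^r$, and these subsets shrink as $\gn$ becomes more divisible. By compactness they have a common point, whose image in $\hG$ lies in $X(\hG)$. By \eqref{eq:AML}, the set $X\cap\Gamma$ is not empty.
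\end{proof}

\begin{cor}\label{c:LRS}
Let $\beta_1,\dots,\beta_n\in k^\times$ be multiplicatively independent and let $F_1,F_2$ be coprime Laurent polynomials over $k$ in $n$ variables. Then Skolem's conjecture holds for the pair of equations
\[F_1(\beta_1^t,\dots,\beta_n^t)=F_2(\beta_1^t,\dots,\beta_n^t)=0.\]
\end{cor}

\begin{proof}
The point $(\beta_1,\dots,\beta_n)$ generates a Zariski dense subgroup $\Gamma$ of $\Gm^n$, and the common zero locus $X$ of $F_1$ and $F_2$ is empty or has codimension at least two. By Corollary~\ref{c:cases}(ii), $X(\hG)=X\cap\Gamma$. We conclude by compactness as in Lemma~\ref{l:compact}.
\end{proof}

\section{Exponential equations with generic bases}\label{s:generic}

In this section $k$ has degree $d\geqslant3$, its embeddings into $\Qb$ are $\sigma_1,\dots,\sigma_d$, and $L$ is the compositum of their images.

\subsection{Examples of generic groups}

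\begin{lemma}\label{l:generic}
If $k$ is doubly transitive, then every subgroup $A\subset k^\times$ such that $A\cap\Q^\times$ is finite is generic. In particular, $\cO_k^\times$ is generic.
\end{lemma}

\begin{proof}
We write $L^\times\otimes\Q$ additively. Suppose that $\sum_i\sigma_i(a_i)=0$ with $a_i\in A$. The stabilizer of $\sigma_j$ in $\Gal(L/\Q)$ permutes the other embeddings transitively, so averaging over it gives
\[\sigma_j(a_j)+\frac{1}{d-1}\sum_{i\neq j}\big(\N_{k/\Q}(a_i)-\sigma_j(a_i)\big)=0.\]
Hence $d\cdot a_j=\sum_ia_i$ in $(k^\times/\Q^\times)\otimes\Q$ for every $j$. Thus each quotient of two of the $a_i$ has a power in $A\cap\Q^\times$, and is therefore a root of unity.
\end{proof}

\subsection{A bound for the codimension}

The next lemma says that $d$ conjugate equations remain independent even in the presence of norm relations.

\begin{lemma}\label{l:codim}
Let $J$ be a torus over $\Qb$ and let $H\subset J^d$ be a subtorus containing the kernel of the product map $\mu:J^d\to J$. Let $Y\subset H$ be an irreducible closed subvariety which spans $H$ and none of whose $d$ projections to $J$ is dominant. Then $\dim H-\dim Y\geqslant d$.
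\end{lemma}

\begin{proof}
Let $Y_i\subsetneq J$ be the closure of the $i$-th projection of $Y$. As $H$ surjects onto each factor and is spanned by $Y$, each $Y_i$ spans $J$.

The map $h\mapsto(h_1,\dots,h_{d-1},\mu(h))$ identifies $H$ with $J^{d-1}\times\mu(H)$. It sends $Y$ into
\[Y_1\times\dots\times Y_{d-1}\times\mu(H),\]
an irreducible subvariety of codimension at least $d-1$. Suppose that $\dim H-\dim Y\leqslant d-1$. Then $Y$ equals this product, and $Y_1,\dots,Y_{d-1}$ are hypersurfaces of $J$.

Looking at the points of $Y$ with $\mu(h)=1$, we see that $Y_1\cdots Y_{d-1}\subset Y_d^{-1}$. Since $d\geqslant3$, the Zariski closure $W$ of $Y_1Y_2$ is therefore a proper irreducible subvariety of $J$. For each $y\in Y_2(\Qb)$ it contains the hypersurface $yY_1$, so $yY_1=W$. Hence $Y_2$ lies in a translate of the stabilizer of $Y_1$, which is a proper algebraic subgroup of $J$. This is impossible, as $Y_2$ is irreducible and spans $J$.
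\end{proof}

\subsection{Proof of Theorem~\ref{thm-A}}

For $\gamma\in\Gamma$ put $\tilde\gamma=(\sigma_1\gamma,\dots,\sigma_d\gamma)$. These points form a subgroup $\widetilde\Gamma\simeq\Gamma$ of the split torus $(\Gm^n)^d$ over $L$. Let $\widetilde X=X^{\sigma_1}\times\dots\times X^{\sigma_d}$, and let $\widetilde\Omega$ be the set of places of $L$ whose restrictions to $k$ along $\sigma_1,\dots,\sigma_d$ all lie in $\Omega$. Being a finite intersection of sets of density one, it has density one.

Let $g\in X(\hG)$, and let $\tilde g$ be the corresponding element of the completion of $\widetilde\Gamma$. If $w\in\widetilde\Omega$ restricts to $v$ along $\sigma_i$, then $\sigma_i$ extends to an embedding $k_v\hookrightarrow L_w$, and by continuity the $i$-th component of $\tilde g_w$ is $\sigma_i(g_v)$. Thus $\tilde g$ is a profinite solution for $(\widetilde X,\widetilde\Gamma,\widetilde\Omega)$.

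By Theorem~\ref{thm-B} there are $\gamma\in\Gamma$, a subtorus $H\subset(\Gm^n)^d$ and an irreducible subvariety $Y\subset\tilde\gamma^{-1}\widetilde X$ spanning $H$ with the following properties. Setting $\Gamma'=\{\delta\in\Gamma\mid\tilde\delta\in H\}$, we have $g\in\gamma\cdot\overline{\Gamma'}$, the points $\tilde\delta$ for $\delta\in\Gamma'$ are Zariski dense in $H$, and
\begin{align}\label{eq:small-codim}
\dim H-\dim Y\leqslant\rk\Gamma'<d.
\end{align}

Let $J$ be the Zariski closure of $\Gamma'$ in $\Gm^n$. A character is trivial on $\Gamma'$ if and only if it is trivial on $\sigma_i\Gamma'$. Hence $J$ is the image of $H$ under each of the $d$ projections. In particular $J$ is a torus and $H\subset J^d$.

Let $\chi_1,\dots,\chi_d$ be characters of $\Gm^n$ such that $(\chi_1,\dots,\chi_d)$ is trivial on $H$. Then $\prod_i\sigma_i(\chi_i(\delta))=1$ for all $\delta\in\Gamma'$. As $A$ is generic, each $\chi_i\chi_j^{-1}$ maps $\Gamma'$ into the finite group of roots of unity of $k$, so it is trivial on the connected group $J$. Thus every character of $J^d$ which is trivial on $H$ factors through the product map $\mu$, which means that $H\supset\ker\mu$.

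By Lemma~\ref{l:codim} and \eqref{eq:small-codim}, one of the projections of $Y$ is dense in $J$. The $i$-th projection lies in $(\gamma^{-1}X)^{\sigma_i}$ and $J$ is defined over $\Q$, so we conclude that $\gamma J\subset X$. Therefore $\gamma\Gamma'\subset X\cap\Gamma$ and $g\in\overline{X\cap\Gamma}$. This proves \eqref{eq:AML}, and the last assertion of the theorem follows from Lemma~\ref{l:compact}. \qed

\begin{cor}\label{c:unit}
Let $k$ be a doubly transitive field of degree at least $3$ with at most one real place, and let $a,b\in k^\times$. If $x$ and $y$ lie in the closure of $\cO_k^\times$ in $\prod_{v\in\Omega}k_v^\times$ and satisfy $ax+by=1$, then $x$ and $y$ belong to $\cO_k^\times$.
\end{cor}

\begin{proof}
If $k$ has $r_1\leqslant1$ real places, then $\Gamma=(\cO_k^\times)^2$ has rank $d+r_1-2<d$. By Lemma~\ref{l:generic} and Theorem~\ref{thm-A}, the point $(x,y)$ lies in the closure of the set of solutions in $\Gamma$. That set is finite by Theorem~\ref{t:laurent}, as the line $ax+by=1$ is not a coset.
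\end{proof}

\section{The Brauer--Manin obstruction for norm forms}\label{s:norm}

Let $\A$ and $\A_f$ be the rings of adeles and of finite adeles of $\Q$. We use the following strong approximation theorem.

\begin{thm}[Sansuc \cite{sansuc}, Harari \cite{harari}]\label{t:harari}
Let $V$ be a torsor under a torus over $\Q$. If $(x_v)\in V(\A)$ is orthogonal to $\Br V$, then $V(\Q)$ is not empty and $(x_p)_p$ lies in its closure in $V(\A_f)$.
\end{thm}

Let $K$ be as in Theorem~\ref{thm-C}. For $c\in\Q^\times$, let $V_c$ be the variety over $\Q$ defined by $\N_{K/\Q}(z)=c$ in the affine space underlying $K$. It is a torsor under the torus $T=V_1$.

\begin{thm}\label{t:norm}
Let $X\subset V_c$ be a closed subvariety of dimension less than $r_2$. If $(x_v)\in X(\A)$ is orthogonal to $\Br X$, then there is $x\in X(\Q)$ with $x_p=x$ for every prime $p$.
\end{thm}

\begin{proof}
Put $n=[K:\Q]$. After tensoring with $\Q$, the character group of $T$ is the quotient of the permutation representation on the embeddings of $K$ by the trivial one. It is irreducible if $K$ is doubly transitive. If $n$ is prime, the Galois group contains an $n$-cycle, whose characteristic polynomial on this quotient is the $n$-th cyclotomic polynomial, so it is again irreducible over $\Q$. In both cases $T$ has no subtorus over $\Q$ other than $1$ and $T$.

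The group $\Gamma$ of units of $K$ of norm one has rank $n-1-r_2$. As $\dim T=n-1$, we have $\dim X+\rk\Gamma<\dim T$.

By functoriality $(x_v)$ is orthogonal to $\Br V_c$. Let $C\subset T(\A_f)$ be the compact open subgroup of elements of norm one in $(\cO_K\otimes\widehat{\Z})^\times$. By Theorem~\ref{t:harari} there is $z\in V_c(\Q)$ such that $(z^{-1}x_p)_p$ lies in $C$, and this element lies in the closure of $T(\Q)$. As $C$ is open, it lies in the closure of $T(\Q)\cap C=\Gamma$, which is the image of $\hG$.

It thus comes from a profinite solution for the subvariety $z^{-1}X\subset T$, with $\Omega$ the set of all primes. By Corollary~\ref{c:cases}(i) this solution is an element $\gamma\in z^{-1}X\cap\Gamma$, and we take $x=z\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-C}]
The linear map $(z_1,\dots,z_m)\mapsto\sum_i\alpha_iz_i$ identifies $X$ with a closed subvariety of $V_c$ of dimension $m-1<r_2$, so Theorem~\ref{t:norm} applies. If moreover $x_p\in\Z_p^m$ for every $p$, then $x\in\Z^m$.
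\end{proof}

\section*{Glossary of notation}

{\footnotesize
\begin{multicols}{2}
\noindent
$\sqrt{A}$ \dotfill division group of $A$, \S\ref{s:prelim}\\
$\gh,\gj$ \dotfill rational Lie algebras of $H,J$, \S\ref{s:prelim}\\
$H^\perp$ \dotfill characters trivial on $H$, \S\ref{s:prelim}\\
$J^\sharp$ \dotfill saturation of $J$, Def.~\ref{d:sat}\\
$U_\iota$ \dotfill linear span of $\log\Gamma$, \S\ref{s:padic}\\
$V_c$ \dotfill norm torsor, \S\ref{s:norm}\\
$X(\hG)$ \dotfill profinite solutions, Introduction\\
$\hG$ \dotfill profinite completion of $\Gamma$\\
$\iota$ \dotfill admissible embedding, \S\ref{s:padic}\\
$\sigma_1,\dots,\sigma_d$ \dotfill embeddings of $k$, \S\ref{s:generic}\\
$\Phi$ \dotfill finite set of subtori, Lemma~\ref{l:Phi}\\
$\Omega$ \dotfill set of places of density one
\end{multicols}}

\end{document}
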